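\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Optimal Smoothing under Lower Bounds on\\ Ricci Curvature and Conjugate Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a closed manifold, a metric with lower bounds on Ricci curvature and conjugate radius is shown to be $\ep$-close to a metric with sectional curvature $|K|\le C/\ep$ and almost the same lower Ricci bound. Under a two-sided Ricci bound one can achieve $|K|\le C\log(1/\ep)$. Both rates are optimal.
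\end{abstract}

\section{Introduction}

Smoothing makes the theory of bounded sectional curvature available for metrics that satisfy weaker conditions. How much it gives depends on the size of the new curvature, and on which of the original conditions survive. Lower Ricci bounds are delicate in this respect, since the Ricci flow does not preserve them in dimensions four and higher \cite{Ma}. We study this problem in the presence of a bound on the conjugate radius, which allows the manifolds to collapse.

\medskip
\noindent{\bf Definition}. For $n\ge2$ and $r_0>0$, let $\cN(n,r_0)$ be the class of closed connected Riemannian $n$-manifolds with $\Ric\ge-1$ and conjugate radius at least $r_0$. Let $\cM(n,r_0)$ be the subclass with $|\Ric|\le1$.

\medskip
\noindent{\bf Question}. Given $(M,g)$ in one of these classes, how small can $\max|K(\tilde g)|$ be made subject to $|\tilde g-g|\le\ep$? Can $\tilde g$ keep the lower Ricci bound of $g$?

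\medskip
Here symmetric $2$-tensors are measured in the operator norm. Dai, Wei and Ye \cite{DWY} proved that on $\cM(n,r_0)$ the Ricci flow
\begin{equation}\label{rf}
\partial_tg=-2\Ric(g),\qquad g(0)=g_0,
\end{equation}
exists for a uniform time, with $|g(t)-g_0|\le4t$, $|\Rm|\le Ct^{-1/2}$ and $|\Ric|\le2$. In \cite{CRX,JKX} their argument is used with conditions on covering spaces in place of the conjugate radius bound.

Petersen, Wei and Ye \cite{PWY} smoothed the metrics in $\cN(n,r_0)$, using the $C^\alpha$ estimates, $\alpha<1$, of Anderson and Cheeger \cite{AC}. See \cite{Gw} for a recent application and \cite{HZ} for an extension to RCD spaces. Under a lower Ricci bound and almost Euclidean covering geometry, pseudolocality gives flows with $|\Rm|\le\eta/t$ for small $\eta$ \cite{HKRX,HW}. Lower bounds on the \emph{scalar} curvature are known to persist along flows from rough initial data \cite{LL,LLS}. To our knowledge, none of this work gives a lower Ricci bound on $\cN(n,r_0)$ that stays uniform as $\ep\to0$.

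Our main theorem removes the upper Ricci bound from the theorem of \cite{DWY}, with the same curvature estimate and with a uniform lower Ricci bound.

\begin{theo}\label{main}
There are positive constants $T,C$, depending only on $n$ and $r_0$, with the following property. If $(M,g_0)\in\cN(n,r_0)$, then the solution of \eqref{rf} exists on $[0,T]$, and
\begin{align}
|g(t)-g_0|&\le Ct^{1/2},\label{t1}\\
|\Rm(g(t))|&\le Ct^{-1/2},\label{t2}\\
\Ric(g(t))&\ge-C.\label{t3}
\end{align}
\end{theo}

By scaling, $C^\alpha$ control of the metric corresponds to the rate $t^{-1+\alpha/2}$. Thus \eqref{t2} is the endpoint $\alpha=1$, and our proof of \eqref{t3} needs this endpoint. A conformal change of $g(t)$ then recovers almost all of the original Ricci bound.

\begin{theo}\label{smooth}
Let $(M,g)\in\cN(n,r_0)$ satisfy $\Ric\ge\kappa$, where $|\kappa|\le1$. For $0<\ep\le\ep_0(n,r_0)$ there is a smooth metric $\tilde g$ on $M$ with
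\[
|\tilde g-g|\le\ep,\qquad |K(\tilde g)|\le C/\ep,\qquad \Ric(\tilde g)\ge\kappa-C\ep^{1/(2n)},
\]
where $C=C(n,r_0)$.
\end{theo}

In particular, a nonzero lower bound can be kept exactly.

\begin{coro}\label{exact}
If moreover $\kappa\ne0$, then for $0<\ep\le\ep_0(n,r_0,\kappa)$ there is a metric $\tilde g$ with $|\tilde g-g|\le\ep$, $\Ric(\tilde g)\ge\kappa$ and $|K(\tilde g)|\le C(n,r_0,\kappa)\ep^{-2n}$.
\end{coro}

With bounds on the injectivity radius and the diameter, such statements without rates follow from \cite{AC} by choosing a finite net of metrics. That argument is not available in $\cN(n,r_0)$.

Under the original hypotheses of \cite{DWY}, the power of $t$ can be replaced by a logarithm.

\begin{theo}\label{log}
If $(M,g_0)\in\cM(n,r_0)$, then for $0<t\le T(n,r_0)$, with $C=C(n,r_0)$,
\[
|g(t)-g_0|\le3t,\qquad|\Rm(g(t))|\le C\log\frac1t,\qquad|\Ric(g(t))|\le1+Ct\log\frac1t.
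\]
\end{theo}

No method of smoothing gives better curvature bounds, and the Ricci flow alone does not give Theorem~\ref{smooth}.

\begin{theo}\label{sharp}
\emph{1)} Given $n\ge2$ and $r_0>0$, there is $c>0$ such that for each small $\ep$ some $(M,g)\in\cN(n,r_0)$ has the following property: every metric $\tilde g$ with $|\tilde g-g|\le\ep$ satisfies $\max|K(\tilde g)|\ge c/\ep$.

\noindent\emph{2)} For $n\ge4$ the same holds in $\cM(n,r_0)$, with $c\log(1/\ep)$ in place of $c/\ep$.

\noindent\emph{3)} For $n\ge4$ there are $r_0,c>0$, manifolds $(M_i,g_i)\in\cN(n,r_0)$ and times $t_i\to0$ such that $\Ric(g_i(t_i))$ has an eigenvalue at most $-1-c$.
\end{theo}

Parts 1) and 2), applied to $\tilde g=g(t)$, show that the rates in \eqref{t1}, \eqref{t2} and the curvature rate in Theorem~\ref{log} are sharp. We do not know whether the loss $C\ep^{1/(2n)}$ in Theorem~\ref{smooth} can be reduced to $C\ep$ when $n\ge4$, nor whether Corollary~\ref{exact} holds for $\kappa=0$ in these dimensions.

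Finally, the conjugate radius bound can be weakened to a condition that is necessary as well as sufficient. Write $R$ for the scalar curvature and $g_E$ for the Euclidean metric. For $\sigma\in\{0,1\}$, $\Lambda>0$ and $0<\rho\le1$, consider the following conditions on $g_0$.
\begin{itemize}
\item[(A$_\sigma$)] The mean value of $R+n+1$ on every ball of radius $r\le\rho$ is at most $\Lambda r^{-\sigma}$.
\item[(B)] For every $x\in M$ there is a smooth map $\phi:\{y\in\mathbb R^n:|y|<\rho\}\to M$, not necessarily injective, with $\phi(0)=x$ and $|\phi^*g_0-g_E|\le\delta_n$.
\end{itemize}
The dimensional constant $\delta_n>0$ is fixed in Section 3.

\begin{theo}\label{iff}
Let $(M,g_0)$ be closed with $\Ric\ge-1$. The conjugate radius bound can be replaced by \emph{(A$_1$)} and \emph{(B)} in Theorems \ref{main} and \ref{smooth}, and by \emph{(B)} in Theorem~\ref{log}. The constants then depend on $n,\Lambda,\rho$. Conversely, if the flow satisfies $|\Rm|\le C_0t^{-1/2}$ on $(0,T_0]$, then \emph{(A$_1$)} and \emph{(B)} hold, with $\Lambda,\rho$ depending only on $n,C_0,T_0$.
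\end{theo}

The proof of Theorem~\ref{main} uses neither harmonic coordinates nor $L^p$ bounds on $\Rm$. The absence of conjugate points bounds the integral of $\Ric$ along geodesics, and the invariance of the Liouville measure turns this into (A$_1$). Averages at scale $\sqrt t$ change by a bounded factor up to time $t$, which gives $|\Ric|\le Ct^{-1/2}$. We recover $\Rm$ by integrating its evolution backwards from a time of definite size. A pinching estimate $\Ric\ge\kappa-C\sqrt t\,(R+n+1)$ then yields \eqref{t3}. Its error term is bounded and has small averages, so it can be removed by solving a uniformly elliptic equation for a conformal factor.

\section{Averages of the scalar curvature}

In this section $g(t)$, $0\le t\le T$, is a Ricci flow on a closed connected manifold with $\Ric(g_0)\ge\kappa$, $|\kappa|\le1$. Constants depend only on $n$. Put
\[
Q(t)=\max_M|\Rm(g(t))|,\qquad I(t)=\int_0^tQ,\qquad w=R+n+1.
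\]
Regard $\Ric$ as an endomorphism, and let $\|\cdot\|$ be the Hilbert--Schmidt norm. By \cite{H1},
\begin{equation}\label{evol}
(\partial_t-\Delta)R^i_j=2R^i{}_{kjl}R^{kl},\qquad(\partial_t-\Delta)w=2\|\Ric\|^2.
\end{equation}
In particular $w\ge1$. Fix $c_1$ such that $|(\partial_t-\Delta)\Ric|\le c_1Q|\Ric|/(2n)$. Fix $0<\theta\le\min\{1,1/(2c_1)\}$ so small that $I(t)\le\theta$ implies $\frac12g_0\le g(t)\le2g_0$. We call the flow \emph{controlled} on $[0,T]$ if
\[
T\le1/(8n),\qquad I(T)\le\theta,\qquad tQ(t)\le1\quad(0\le t\le T).
\]

For a controlled flow, Shi's estimates \cite{Sh} give
\begin{equation}\label{shi}
|\nabla^k\Rm|\le C(n,k)\,t^{-1-k/2}.
\end{equation}
Pull the flow back by an exponential map of $g(t)$ to a ball of radius $c(n)\sqrt t$, and rescale parabolically so that this ball has radius $1$. By \eqref{shi}, the coefficients of the metrics $g(\tau)$, $t/2\le\tau\le t$, are then uniformly positive definite, with uniformly bounded derivatives of each order (see \cite{H2}). We call this a \emph{standard chart} at time $t$. It need not be injective.

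The first lemma is a pinching estimate of the kind used in dimension three by Simon \cite{Si}.

\begin{lem}\label{pinch}
A controlled flow satisfies $\Ric\ge\kappa-c_1I(t)w$ and $|\Ric|\le2nw$.
\end{lem}

\begin{proof}
Let $0<\eta\le1/4$ and $\varphi(t)=c_1I(t)+\eta(1+t)$, so that $\varphi\le1$. The endomorphism $E=\Ric+(\varphi w-\kappa)\Id$ is positive at $t=0$. As long as $E\ge0$ we have $\Ric\ge-2w$. Since $R\le w$, this gives $|\Ric|\le2nw$. Hence, by \eqref{evol},
\[
(\partial_t-\Delta)E\ge(-c_1Qw+\varphi'w)\Id=\eta w\,\Id>0.
\]
By the maximum principle $E$ cannot acquire a null vector. Now let $\eta\to0$.
\end{proof}

Let $\cA(t,r)$ be the supremum over $x$ of the mean value of $w(\cdot,t)$ on $B(x,r)$. Here balls and mean values refer to $g_0$.

\begin{lem}\label{avg}
For a controlled flow, $0<s\le T$ and $0\le t\le s$,
\[
C^{-1}\cA(0,\sqrt s)\le\cA(t,\sqrt s)\le C\cA(0,\sqrt s).
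\]
\end{lem}

\begin{proof}
Put $r=\sqrt s$ and fix $x$. We regularize the distance function of $g(s)$ by the convolution of Greene and Wu. That is, $\bar d(y)$ is the average of $d_{g(s)}(x,\exp_yv)$ against a fixed smooth radial probability density, scaled to have support in $|v|\le cr$ with $c$ small. In a standard chart at time $s$, this integrates a $1$-Lipschitz function against a kernel of mass one with scale invariant derivative bounds. So, with respect to $g(s)$,
\[
|\bar d-d(x,\cdot)|\le r,\qquad|\nabla\bar d|\le C,\qquad|\nabla^2\bar d|\le C/r.
\]
Let $\psi_x=e^{-\bar d/r}$. By \eqref{shi}, the connections of $g(t)$ and $g(s)$ differ by at most $C\int_t^s\tau^{-3/2}d\tau\le Ct^{-1/2}$. Therefore $|\Delta_{g(t)}\psi_x|\le C(st)^{-1/2}\psi_x$. We have
\[
\frac d{dt}\int\psi_xw\,dv_t=\int\bigl(w\Delta\psi_x+\psi_x(2\|\Ric\|^2-Rw)\bigr)dv_t,
\]
and $\|\Ric\|^2+|R|w\le CQw$ by Lemma~\ref{pinch}. Thus
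\[
\Bigl|\frac d{dt}\log\int\psi_xw\,dv_t\Bigr|\le C\bigl((st)^{-1/2}+Q(t)\bigr).
\]
The right side has bounded integral over $[0,s]$. Hence the numbers $\int\psi_xw(\cdot,t)\,dv_0$, $0\le t\le s$, are comparable to each other.

It remains to see that $\sup_x(\vol B(x,r))^{-1}\int\psi_xw(\cdot,t)\,dv_0$ is comparable to $\cA(t,r)$. One inequality holds because $\psi_x\ge1/C$ on $B(x,r)$. For the other, cover $M$ by $r$-balls with bounded overlap. On each of them $\psi_x$ varies by a bounded factor, so $\int\psi_xw\le C\cA(t,r)\int\psi_x$. Since $\sqrt n\,r\le1/\sqrt8$, the Bishop--Gromov inequality gives
\[
\int\psi_x\,dv_0\le C\sum_{k\ge1}e^{-k/\sqrt2}k^ne^{k/\sqrt8}\vol B(x,r)\le C\vol B(x,r).\qedhere
\]
\end{proof}

\section{Bounding the curvature}

The conjugate radius enters only through the following initial bounds.

\begin{lem}\label{init}
Every $(M,g_0)\in\cN(n,r_0)$ satisfies \emph{(A$_1$)} and \emph{(B)}, with $\Lambda,\rho$ depending only on $n,r_0$.
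\end{lem}

\begin{prop}\label{exist}
Let $(M,g_0)$ be closed and satisfy $\Ric\ge-1$, \emph{(A$_\sigma$)} and \emph{(B)}. Then the Ricci flow exists and is controlled on $[0,T]$, for some positive $T=T(n,\Lambda,\rho)\le\rho^2$.
\end{prop}

We need three further lemmas. In all three, the flow is controlled on $[0,T]$, $T\le\rho^2$, and $g_0$ satisfies $\Ric\ge-1$ and (A$_\sigma$).

\begin{lem}\label{ric}
For $0<t\le T$ and $k=0,1,2$,
\[
w\le C(n)\Lambda t^{-\sigma/2},\qquad|\nabla^k\Ric|\le C(n)\Lambda t^{-(\sigma+k)/2}.
\]
\end{lem}

\begin{lem}\label{back}
There is $c_2=c_2(n)$ such that for $0<t\le T$,
\[
Q(t)\le c_2Q(T)+c_2\Lambda\int_t^T\tau^{-1-\sigma/2}d\tau.
\]
\end{lem}

\begin{lem}\label{flat}
For each $\eta>0$ there is $\delta(n,\eta)\in(0,1/2)$ with the following property. If $\phi:\{|y|<\sqrt T\}\to M$ satisfies $|\phi^*g(T)-g_E|\le\delta(n,\eta)$, then $T|\Rm(g(T))|\le\eta$ at $\phi(0)$.
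\end{lem}

The four lemmas are proved in Section 4. We first deduce the proposition and the theorems from them.

\begin{proof}[Proof of Proposition~\ref{exist}]
Put $\eta=\theta/(4c_2)$ and define $\delta_n=\delta(n,\eta)/2$. Let $T\le\min\{\rho^2,1/(8n)\}$ be small in terms of $n,\Lambda$. Suppose that the flow is controlled on $[0,T']$, where $T'\le T$. By Lemma~\ref{ric}, $|g(T')-g_0|\le C\Lambda\sqrt T$. For small $T$, condition (B) and Lemma~\ref{flat} therefore give $T'Q(T')\le\eta$. By Lemma~\ref{back}, $I(T')$ and all the numbers $tQ(t)$, $t\le T'$, are at most
\begin{equation}\label{improve}
c_2\eta+c_2\Lambda\int_0^{T'}\tau^{-\sigma/2}d\tau\le\frac\theta4+2c_2\Lambda\sqrt T\le\frac\theta2.
\end{equation}

Let $T^*>0$ be the supremum of such $T'$. Since $Q(t)\le1/t$ for $t<T^*$, the flow extends smoothly past $T^*$ \cite{H1}, and it is controlled on $[0,T^*]$. If $T^*<T$, then \eqref{improve} shows that it is controlled on a longer interval. Hence $T^*=T$.
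\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{init} and Proposition~\ref{exist} with $\sigma=1$. Since $Q(T)\le1/T$, Lemma~\ref{back} gives \eqref{t2}, and integration gives \eqref{t1}. Now $I(t)\le Ct^{1/2}$, while $w\le Ct^{-1/2}$ by Lemma~\ref{ric}. So Lemma~\ref{pinch} gives \eqref{t3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{log}]
Here (A$_0$) holds with $\Lambda=2n+1$. Proposition~\ref{exist} and Lemmas \ref{ric} and \ref{back} give $|\Ric|\le C$ and $Q(t)\le C\log(1/t)$. Thus $|(\partial_t-\Delta)\Ric|\le CQ$, and the maximum principle gives $|\Ric|\le1+CI(t)\le1+Ct\log(1/t)$. Integrating and decreasing $T$, we get $|g(t)-g_0|\le3t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff}]
The two proofs above, and that of Theorem~\ref{smooth} in Section 5, use the conjugate radius only through Lemma~\ref{init}. This gives the first assertion.

Conversely, if $Q\le C_0t^{-1/2}$, the flow is controlled on some $[0,T(n,C_0,T_0)]$. For $r\le\sqrt T$, Lemma~\ref{avg} gives
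\[
\cA(0,r)\le C\cA(r^2,r)\le C(1+C_0)/r,
\]
which is (A$_1$). Let $\phi$ be the exponential map of $g(\rho^2)$ at $x$. By the Rauch theorem, $|\phi^*g(\rho^2)-g_E|\le CC_0\rho$ on the ball of radius $\rho$. Also $|g(\rho^2)-g_0|\le CC_0\rho$. So (B) holds for small $\rho$.
\end{proof}

\section{Proof of the four lemmas}

\begin{proof}[Proof of Lemma~\ref{init}]
The proof of (A$_1$) localizes an argument of Green \cite{Gr}. The Jacobi field estimate behind (B) goes back to Brocks and to Dai and Wei (see \cite{Br,DW}); we include a short proof.

We may assume $r_0\le1$. Along a unit speed geodesic $\gamma$, use a parallel orthonormal frame of $\gamma'^\perp$. Let $Z$ be the matrix Jacobi field with $Z(-r_0/2)=0$ and $Z'(-r_0/2)=\Id$. It is invertible on $(-r_0/2,r_0/2)$. There $W=Z'Z^{-1}$ is symmetric, and
\[
\tr W'+\|W\|^2+\Ric(\gamma',\gamma')=0.
\]
Let $\chi$ be a cut-off function in this interval that equals $1$ on $[0,r_0/4]$. Then
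\[
\int\chi^2\bigl(\|W\|^2+\Ric(\gamma',\gamma')\bigr)=2\int\chi\chi'\tr W\le\frac12\int\chi^2\|W\|^2+2(n-1)\int\chi'^2.
\]
The function $F(v)=\Ric(v,v)+1$ on the unit tangent bundle is nonnegative, so
\begin{equation}\label{ray}
\int_0^{r_0/4}\bigl(\|W\|^2+F(\gamma')\bigr)\le C(n,r_0).
\end{equation}

Let $S_r$ be the set of unit vectors based in $B(x,r)$, where $r\le r_0/4$. The geodesic flow $\Phi_s$ preserves the Liouville measure, and $\Phi_{-s}S_r\subset S_{2r}$ for $0\le s\le r$. Hence
\[
r\int_{S_r}F\le\int_{S_{2r}}\int_0^rF(\Phi_sv)\,ds\,dv\le C\vol B(x,2r)\le C\vol B(x,r).
\]
The mean of $F$ on a unit tangent sphere is $(R+n)/n$, so (A$_1$) follows.

Next let $Y=ZZ(0)^{-1}$, so that $Y'=WY$ and $Y(0)=\Id$. By \eqref{ray}, $\int_0^r|W|\le C\sqrt r$, and so $Y(r)=\Id+O(\sqrt r)$. Since $W$ is symmetric,
\[
J(r)=Y(r)\int_0^r(Y^TY)^{-1}ds
\]
is the matrix Jacobi field with $J(0)=0$ and $J'(0)=\Id$. Thus $J(r)/r=\Id+O(\sqrt r)$. With the Gauss lemma this gives $|\exp_x^*g_0-g_E|\le C\sqrt\rho$ on the ball of radius $\rho$, which is (B) for small $\rho$.
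\end{proof}

\begin{proof}[Proof of Lemma~\ref{ric}]
Let $A=\sup t^{\sigma/2}w$ over $M\times(0,T]$. It is finite because the flow is smooth. In a standard chart, the first equation of \eqref{evol} is a linear parabolic system for $\Ric$ with uniformly smooth coefficients. Interior estimates and Lemma~\ref{pinch} give
\begin{equation}\label{der}
|\nabla^k\Ric|(\cdot,t)\le Ct^{-k/2}\max_{M\times[t/2,t]}|\Ric|\le CAt^{-(\sigma+k)/2},\qquad k\le2.
\end{equation}
Compare $w(x,t)$ with its mean on $B(x,\eta\sqrt t)$, where $0<\eta<1$. By \eqref{der}, Bishop--Gromov and Lemma~\ref{avg},
\[
w(x,t)\le C\eta^{-n}\cA(t,\sqrt t)+C\eta At^{-\sigma/2}\le(C\eta^{-n}\Lambda+C\eta A)\,t^{-\sigma/2}.
\]
Choosing $\eta=\eta(n)$ with $C\eta\le1/2$, we get $A\le C(n)\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{back}]
The time derivative of the connection is a linear expression in $\nabla\Ric$. So the curvature, as a $(1,3)$-tensor, satisfies $|\partial_t\Rm|\le C|\nabla^2\Ric|$. Integrate from $t$ to $T$, using Lemma~\ref{ric} and the equivalence of the metrics. (The same use of $\nabla^2\Ric$ to control $\partial_t\Rm$ occurs in \cite{BZ}.)
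\end{proof}

\begin{proof}[Proof of Lemma~\ref{flat}]
Suppose that the lemma fails. After rescaling we get metrics $h_i$ on the unit ball that converge uniformly to $g_E$ and have $|\Rm(h_i)|(0)>\eta$. By \eqref{shi}, their curvatures are uniformly bounded together with all covariant derivatives. Their small balls have almost Euclidean volume, so their injectivity radii at $0$ are bounded below \cite{CGT}. In normal coordinates at $0$, a subsequence therefore converges smoothly on a fixed ball. Near $0$ the limit is isometric, as a metric space, to a Euclidean ball. So it is flat there, a contradiction.
\end{proof}

\section{Recovering the lower Ricci bound}

The smallest eigenvalue of the Ricci tensor is a uniformly elliptic operator in the conformal factor, a fact exploited by Guan and Wang \cite{GW}. We combine it with Cabr\'e's form \cite{Ca} of the Alexandrov--Bakelman--Pucci argument, and with the following version of the Evans--Krylov estimate.

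\begin{theo}[Safonov \cite{Sa}]\label{saf}
Let $u$ be a smooth solution, in the unit ball of $\mathbb R^n$, of
\[
\sup_\omega\bigl(a_\omega^{ij}\partial_i\partial_ju+b_\omega^i\partial_iu+c_\omega u+f_\omega\bigr)=0.
\]
Suppose that $|u|\le L$, $a_\omega\ge L^{-1}\Id$, $c_\omega\le0$, and that $a_\omega,b_\omega,c_\omega,f_\omega$ have $C^1$ norms at most $L$. Then $\|u\|_{C^{2,\alpha}(B_{1/2})}\le C$, where $\alpha>0$ and $C$ depend only on $n,L$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Let $g(t)$ be the controlled flow from $g$ given by Proposition~\ref{exist}, and let $9\ep\le T$. Put
\[
h=g(\ep^2),\qquad f=c_1I(\ep^2)\,w(\cdot,\ep^2),\qquad\gamma=1/(2n).
\]
From now on all geometric quantities refer to $h$. By Lemmas \ref{pinch} and \ref{ric} and by \eqref{t2},
\begin{equation}\label{hf}
\Ric\ge\kappa-f,\qquad|\Rm|\le C/\ep,\qquad0\le f\le C,\qquad|\nabla f|\le C/\ep.
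\end{equation}
Lemma~\ref{avg} with $s=9\ep$ gives $\cA(\ep^2,3\sqrt\ep)\le C/\sqrt\ep$. Since $I(\ep^2)\le C\ep$ and $f^n\le Cf$, it follows that
\begin{equation}\label{fn}
\int_{B(x,2\sqrt\ep)}f^n\le C\sqrt\ep\,\vol B(x,\sqrt\ep)\qquad\text{for all }x.
\end{equation}

\emph{Step 1: the equation.} For a symmetric matrix $A$ put $P(A)=\ep\log(\frac1n\tr e^{A/\ep})$. This function is smooth, convex and orthogonally invariant. It satisfies $P(0)=0$ and $P(A)\ge\lambda_{\max}(A)-\ep\log n$. It is the supremum of its tangent functions $\tr(BA)+c_B$, for which $B\ge0$, $\tr B=1$ and $-\ep\log n\le c_B\le0$. Consider
\begin{equation}\label{pde}
\Delta u+(n-2)P(\nabla^2u)-u/\ep=-f.
\end{equation}
Since $P(0)=0$, any solution satisfies a linear equation
\begin{equation}\label{lin}
\tr(a\nabla^2u)-u/\ep=-f,\qquad a\ge\Id,\quad\tr a\le2n.
\end{equation}
Hence $0\le u\le\ep\max f$.

A smooth solution exists by the continuity method. Indeed, replace $P$ by $sP$ with $0\le s\le1$. The equation is linear at $s=0$, and all its linearizations are invertible by the maximum principle. The bound on $u$, Theorem~\ref{saf} and Schauder theory give closedness.

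\emph{Step 2: $\max u\le C\ep^{1+\gamma}$.} Let $m=u(x)=\max u$, which we may assume to be positive. Put $b=\eta m/\ep$, where $\eta\in(0,1)$ is chosen below. For $y\in\bar B(x,\sqrt\ep)$, let $p$ be a maximum point of $u-\frac b2d(\cdot,y)^2$. Comparing with the value at $x$, we find $d(p,y)\le\sqrt\ep$ and $u(p)\ge m/2$. Use a smooth upper barrier for $d(\cdot,y)^2$ at $p$, together with Hessian comparison and $|\Rm|\le C/\ep$. This gives
\[
y=\exp_p(-\nabla u(p)/b),\qquad\nabla^2u(p)\le c_3b\,\Id,
\]
where $c_3\ge1$ does not depend on $\eta$. By \eqref{lin},
\[
f(p)\ge\frac m{2\ep}-2nc_3b+\tr\bigl(c_3b\,\Id-\nabla^2u(p)\bigr).
\]
Taking $\eta=1/(8nc_3)$, we obtain $b+|\nabla^2u(p)|\le Cf(p)$.

The smooth map $\Psi(p)=\exp_p(-\nabla u(p)/b)$ sends the set of all these points $p$, a compact subset of $\bar B(x,2\sqrt\ep)$, onto $\bar B(x,\sqrt\ep)$. On this set $|\nabla u|/b\le\sqrt\ep$, so the Jacobi equation gives
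\[
|d\Psi|\le C(1+|\nabla^2u|/b)\le Cf/b.
\]
By the area formula and \eqref{fn},
\[
\vol B(x,\sqrt\ep)\le Cb^{-n}\sqrt\ep\,\vol B(x,\sqrt\ep).
\]
Thus $b\le C\ep^\gamma$, that is, $m\le C\ep^{1+\gamma}$.

\emph{Step 3: derivatives.} With respect to $\ep^{-2}h$, the bounded function $\bar u=\ep^{-1-\gamma}u$ solves
\[
\sup_B\Bigl(\Delta\bar u+(n-2)\tr(B\nabla^2\bar u)-\ep\bar u+\ep^{1-\gamma}\bigl(f+(n-2)c_B\bigr)\Bigr)=0.
\]
Write this in a standard chart at time $\ep^2$, taking the matrices $B$ in the orthonormalized coordinate frame. By \eqref{hf}, Theorem~\ref{saf} applies with a uniform $L$. Returning to $h$, we get
\[
|\nabla u|\le C\ep^\gamma,\qquad|\nabla^2u|\le C\ep^{\gamma-1}.
\]

\emph{Step 4: the metric.} Let $\tilde g=e^{2u}h$. Then $|\tilde g-g|\le C\ep$, and
\[
|K(\tilde g)|\le C(|\Rm|+|\nabla^2u|+|\nabla u|^2)\le C/\ep.
\]
By \eqref{hf} and \eqref{pde},
\begin{align*}
\Ric(\tilde g)&=\Ric(h)-(n-2)(\nabla^2u-du\otimes du)-\bigl(\Delta u+(n-2)|\nabla u|^2\bigr)h\\
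&\ge\bigl(\kappa-u/\ep-(n-2)(\ep\log n+|\nabla u|^2)\bigr)h\ \ge\ (\kappa-C\ep^\gamma)\,\tilde g.
\end{align*}
Replacing $\ep$ by $\ep/C$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact}]
Apply Theorem~\ref{smooth} with $(c\ep)^{2n}$ in place of $\ep$, where $c=c(n,r_0,\kappa)$ is small. The resulting metric has $\Ric\ge\kappa'=\kappa-Cc\ep$. Multiply it by $\kappa'/\kappa$.
\end{proof}

\noindent{\bf Remark}. For $n\le3$ the conformal change is not needed. If $n=3$ and $\lambda_1\le\lambda_2\le\lambda_3$ are the Ricci eigenvalues, the reaction term for $\lambda_1$ in \eqref{evol} is $\lambda_1(\lambda_2+\lambda_3)+(\lambda_2-\lambda_3)^2\ge-CQ|\lambda_1|$. If $n=2$ it is nonnegative. Hence $\Ric(g(t))\ge\kappa-C\sqrt t$, and the loss in Theorem~\ref{smooth} is only $C\ep$.

\section{Examples}

We prove Theorem~\ref{sharp} using metrics on the torus $\mathbb R^n/(4\mathbb Z)^n$ with $|g-g_E|\le1/4$ and $|\partial g|\le C$. For such metrics the geodesic equation gives a uniform $\ell\in(0,1)$ with the following property. Along any unit speed geodesic $\gamma$ of length at most $\ell$, some unit linear function of $x$ increases at rate at least $1/2$. So there are no closed geodesics shorter than $\ell$. Moreover, suppose that $\Rm$ is supported in the unit ball and $|\Rm|\le k(|x|)$, with $k$ nonincreasing. Then
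\begin{equation}\label{line}
\int_\gamma|\Rm|\le4\int_0^1k.
\end{equation}

If a nonzero Jacobi field $J$ vanishes at both ends of a geodesic of length $L$, then $\int|J'|^2=\int\langle R(J,\gamma')\gamma',J\rangle$ and $\max|J|^2\le L\int|J'|^2$. Hence
\begin{equation}\label{lyap}
L\int_\gamma|R(\cdot,\gamma')\gamma'|\ge1.
\end{equation}

Put $r=|x|$. Let $\zeta$ be a cut-off function equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$, and let $\mu,a>0$ be small. The first two examples have the form
\begin{equation}\label{form}
g_x(v,v)=|v|^2-\beta(r)A(x,v,x,v),
\end{equation}
where $A$ is an algebraic curvature tensor with $A(e_1,e_2,e_1,e_2)=1$. Since $g_x(x,\cdot)=\langle x,\cdot\rangle$, lines through $0$ are geodesics with their Euclidean length.

\medskip
\noindent{\bf Example 1}. Let $g=dr^2+F(r)^2g_{S^{n-1}}$, where
\[
F(r)=r\bigl(1-\mu a\,\zeta(r)\,q(r/a)\bigr),\qquad q(s)=1-s^{-1}\arctan s.
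\]
This is \eqref{form} with $A$ of constant curvature and $r^2\beta=1-F^2/r^2$, and $|\partial g|\le C\mu$. As $q(s)\ge s^2/8$ on $[0,1]$, we have $\beta\ge\lambda:=\mu/(8a)$ on $[0,a]$. For $r\le1/2$,
\[
1-F'=\frac{\mu ar^2}{a^2+r^2},\qquad-F''=\frac{2\mu a^3r}{(a^2+r^2)^2},
\]
so the sectional curvatures $-F''/F$ and $(1-F'^2)/F^2$ are positive. For $r\ge1/2$ they are $O(\mu a)$. Thus $\Ric\ge-C\mu a$ and $|\Rm|\le C\mu a/(a^2+r^2)$. By \eqref{line} and \eqref{lyap}, $g$ belongs to $\cN(n,r_0)$ for a fixed small $\mu=\mu(n,r_0)$ and all small $a$.

\medskip
\noindent{\bf Example 2}. Let $n\ge4$, let $A$ be a Weyl tensor, and put $\beta=-\mu\zeta(r)\log(a^2+r^2)$. Then $\beta\ge\lambda:=\mu\log(1/a)$ on $[0,a]$. The tensor $h=g-g_E$ is trace free and divergence free for $g_E$, and $|\partial^jh|\le C\mu r^{2-j}\log(2/r)$ for $j\le2$ and $r\le1$. The quadratic polynomials $A(x,e_i,x,e_j)$ are harmonic, so
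\[
|\Delta_Eh|\le Cr^2|\beta''+(n+3)\beta'/r|\le C\mu.
\]
Hence $\Ric=-\frac12\Delta_Eh+O(|h||\partial^2h|+|\partial h|^2)=O(\mu)$, while $|\Rm|\le C\mu\log(2/r)$. By \eqref{line} and \eqref{lyap}, $g$ belongs to $\cM(n,r_0)$ for a fixed small $\mu$ and all small $a$.

\begin{lem}\label{four}
In either example, with $a$ small, suppose that $|\tilde g-g|\le\ep\le1/10$ and $|K(\tilde g)|\le K_0$. Then $\ep+K_0a^2\ge c(n)\lambda a^2$.
\end{lem}

\begin{proof}
Consider the four points $\pm ae_1,\pm ae_2$. The injectivity radius of $g$ is bounded below independently of $a$, so opposite points have $g$-distance $2a$. Measuring the straight segments with \eqref{form} shows that adjacent points have squared distance at most $2a^2-\lambda a^4$.

Since $\lambda a^2\le1$, we may assume that $K_0a^2$ is smaller than any given dimensional constant. Small $\tilde g$-balls have volume comparable to the Euclidean one. By \cite{CGT}, the injectivity radius of $\tilde g$ at $0$ is then at least $4a$. By the Rauch theorem, normal coordinates of $\tilde g$ carry the four points into $\mathbb R^n$, changing their $g$-distances by factors $1+O(\ep+K_0a^2)$. In $\mathbb R^n$, the sum of the squared diagonals of a quadrilateral is at most the sum of its squared sides. Hence
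\[
8a^2\le\bigl(1+C(\ep+K_0a^2)\bigr)(8a^2-4\lambda a^4).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}, parts 1) and 2)]
In Example 1 take $a=16\ep/(c(n)\mu)$. Then Lemma~\ref{four} gives $K_0\ge\ep/a^2$, which is a fixed multiple of $1/\ep$. In Example 2 take $a=\sqrt\ep$. Then $K_0\ge\frac12c(n)\mu\log(1/\ep)-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}, part 3)]
By taking products with flat tori we may assume $n=4$. Let $k_a$ be Example 1 in dimension three, with $\mu$ fixed. We use the coordinates $(y,z)=x/a\in\mathbb R^3\times\mathbb R$. The symbol $O(a^j)$ will include bounds on derivatives of each order in these coordinates. We have $a^{-2}k_a=g_E+O(a)$. On $|y|\le1$ its Ricci tensor is $aS_0(y)+O(a^2)$, with $S_0$ positive definite.

\emph{The metric.} Let $H(y)\not\equiv0$ be a trace free and divergence free symmetric tensor with compact support in $|y|<1$. Linearized Cotton--York tensors provide such $H$ (see \cite{Be}). Choose its sign so that $\int\langle H,S_0\rangle\ge0$. For $0<b\le1$ put
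\[
\chi(z)=\zeta(|z|)(1+bz^2/2),\qquad S=S_0-\tfrac12(\chi''H+\chi\Delta_yH).
\]
Scale $H$ down so that $S$ is positive definite on $D=\{|y|\le1,\,|z|\le1\}$ for all such $b$. Since $\int\langle H,S_0-\frac12\Delta_yH\rangle>0$, the integrand is positive at some $y_0$. Put $p=(y_0,0)$, and fix $b$ so small that $c_0:=b\langle H,S\rangle(p)>0$.

For a function $N$ supported in the interior of $D$, let
\[
G_a=a^{-2}k_a+a\chi H+(1+2a^2N)\,dz^2.
\]
The tensor $\chi H$ is trace free and divergence free on $\mathbb R^4$. So on $D$, for $i,j\le3$,
\[
R_{ij}=aS_{ij}+O(a^2),\qquad R_{i4}=O(a^2),\qquad R_{44}=a^2(\nu-\Delta_yN)+O(a^3),
\]
where the function $\nu$ does not depend on $a$ or $N$.

Choose $N_1$ with $\Delta_yN_1=\nu$ on a neighborhood $U\subset D$ of $p$. Choose $N_2$ supported in $U$, with $\Delta_yN_2\le1$ everywhere and equality near $p$. For instance, take a cut-off in $z$ times the Newtonian potential of a function of $|y-y_0|$ with small support and integral zero. Put $N=N_1+mN_2$, where $m>\max|\nu-\Delta_yN_1|$. Then $\nu-\Delta_yN\ge-m$, with equality near $p$. As $S$ is positive definite, the metric $g_a=a^2G_a$ has $\Ric\ge-m-Ca$ on $D$. Outside $D$ it is a product and has $\Ric\ge-Ca$.

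\emph{The conjugate radius.} In the coordinates $x$ we have $|\partial g_a|\le C$ and $|\Rm|\le C/a$. A geodesic of length $\ell$ meets $D$ only within a time interval of length $Ca$. Before and after that interval it projects to geodesics of $k_a$ of speed at most $1$, to which \eqref{line} applies. So $\int|R(\cdot,\gamma')\gamma'|\le C$, and \eqref{lyap} bounds the conjugate radius below independently of $a$.

\emph{The flow.} The curvature of $G_a$ is $O(a)$. By the standard derivative estimates, its Ricci flow exists on $[0,1]$ and equals $g_E+O(a)$ there. Each component of $(\partial_t-\Delta_E)\Ric$ is at least quadratic in $G_a(t)-g_E$ and its derivatives. So it is $O(a^2)$, and so is its time derivative. The maximum principle for the heat equation now gives $R_{j4}=O(a^2)$ on $[0,1]$ for $j\le4$. It follows that $\partial_t^2R_{44}=O(a^2)$ and $(\Delta\Ric)_{44}=\Delta_ER_{44}+O(a^3)$.

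At $(p,0)$ we have $\Delta_ER_{44}=O(a^3)$ and $R_{4i4j}=-\frac12abH_{ij}+O(a^2)$. Therefore
\[
\partial_tR_{44}(p,0)=2R_{4i4j}R^{ij}+O(a^3)=-c_0a^2+O(a^3).
\]
For a fixed small $\tau>0$ and all small $a$, we get $R_{44}(p,\tau)\le-(m+c_0\tau/2)a^2$. So $\Ric(g_a(\tau a^2))$ has an eigenvalue at most $-(m+c_0\tau/3)$. The metrics $(m+c_0\tau/4)\,g_a$, with $a\to0$, have the required properties.
\end{proof}

\end{document}
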